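\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{pr}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{uw}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{Joining primeness under weak convolution singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ku\l{}aga-Przymus and Parreau proved that an ergodic automorphism has the joining primeness property JP($n-1$) if its maximal spectral type $\sigma$ is singular to every convolution of $n$ continuous measures. We show that it is enough that no such convolution be absolutely continuous with respect to $\sigma$. It is also enough that $\sigma$ be singular to one convolution, the $n$-th power of its own continuous part, and to all but countably many of its own translates. This covers systems to which the earlier theorem applies for no $n$. The condition on translates is not needed for joinings with mildly mixing systems, but in general it cannot be dropped, even in rank one. We also prove that the order of joining primeness is additive under Cartesian products of weakly mixing systems, and we determine the spectral types which force disjointness from all ergodic infinitely divisible processes.
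\end{abstract}

\tableofcontents

\section{Introduction}
This paper is about the extent to which the spectrum of an automorphism controls its joinings with Cartesian products. The question belongs to the theory of disjointness started by Furstenberg~\cite{Fu}. Following Lema\'nczyk, Parreau and Roy~\cite{LPR}, one says that an ergodic automorphism $T$ has the property JP($n$) if at most $n$ coordinates take part in any ergodic joining of $T$ with a product of weakly mixing automorphisms (see Section~\ref{s:def}). It has the property CS($n$) if its maximal spectral type $\sigma_T$ is singular to all convolutions of $n$ continuous measures. Ku\l{}aga-Przymus and Parreau~\cite[Theorem~4.3]{KP} proved that CS($n$) implies JP($n-1$), the case $n=2$ being in~\cite{LPR}. We know of no later improvement of this criterion.

Write $\sigma_T^c$ for the continuous part of $\sigma_T$. Our main result, Theorem~\ref{t:main}, gives JP($n-1$) under either of the following two consequences of CS($n$):
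\begin{itemize}
\item[(A)] no convolution of $n$ non-zero continuous measures is absolutely continuous with respect to $\sigma_T$;
\item[(B)] $\sigma_T\perp(\sigma_T^c)^{*n}$, and $\sigma_T\perp\sigma_T*\delta_t$ for all but countably many $t$.
\end{itemize}
The improvement is strict: we construct a weakly mixing automorphism which satisfies (B) with $n=2$ and has none of the properties CS($m$) (Theorem~\ref{t:strict}).

One would like to keep only the condition $\sigma_T\perp(\sigma_T^c)^{*n}$, and we determine how far this is possible. The condition alone bounds by $n-1$ the number of \emph{mildly mixing} coordinates taking part in a joining (Theorem~\ref{t:mild}). For every weakly mixing $S$ which is not mildly mixing, it gives no bound on the number of copies of $S$ (Theorem~\ref{t:nonmild}). It does not imply any JP($m$) even for $T$ of rank one (Theorem~\ref{t:rank}).

Singularity of convolution powers has a long history. Katok~\cite{Ka} and Stepin~\cite{St} derived it from $\alpha$-weak mixing, and del Junco and Lema\'nczyk~\cite{JL} applied it to factors of Cartesian products. Under the stronger assumption that the Gaussian system of $\sigma_T^c$ has simple spectrum, it is shown in~\cite{KP} that $T^{\times n}$ is in JP($n$) but not in JP($n-1$). In~\cite{LPR} the product of a JP(1) system and a distally simple one is shown to be JP(2). We prove, with no spectral or distality assumption, that orders of joining primeness add up under products as soon as one factor is weakly mixing (Theorem~\ref{t:add}). Our tools are related to those of Host~\cite{Ho}, King~\cite{Ki} and Ryzhikov~\cite{Ry} for pairwise independent joinings; we indicate the borrowings where they occur.

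Finally, systems in JP($n$), hence those in CS($n$), are disjoint from ergodic infinitely divisible (ID) processes~\cite{LPR,KP}. For this conclusion we find the weakest possible hypothesis on a measure dominating $\sigma_T$ (Corollary~\ref{c:id}). In particular $\sigma_T\perp(\sigma_T^c)^{*n}$, for one $n\ge2$, is sufficient.

\section{Definitions}\label{s:def}
\subsection{Spectral theory}
Automorphisms act on standard probability spaces. Usually $T$, $S$, $S_i$, $R$ act on $(X,\mu)$, $(Y,\nu)$, $(Y_i,\nu_i)$, $(Z,\rho)$. The group $\Aut(X)$ carries the weak topology. We put $U_Tf=f\circ T$ and denote by $\Theta$ the projection onto the constants. The spectral measure of $f$ is $\sigma_f$, and $\sigma_T$ is the maximal spectral type on the whole of $L^2(X)$, so it has an atom at $1$. Measures on the multiplicative circle $\T$ are finite and, unless stated otherwise, positive. Their norm is the total variation. We say that $\sigma$ \emph{dominates} $\tau$ if $\tau\ll\sigma$, and we put
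$$A(\sigma)=\{t\in\T:\ \sigma*\delta_t\not\perp\sigma\}.$$

An automorphism $S$ is \emph{rigid} if $U_S^{n_j}\to I$ for some $n_j\to\infty$. It is \emph{mildly mixing} if no non-zero $g\in L^2_0(Y)$ satisfies $U_S^{n_j}g\to g$ with $|n_j|\to\infty$; equivalently, if it has no non-trivial rigid factor~\cite{FW}. We call $T$ \emph{$\frac12$-weakly mixing} if $U_T^{n_j}\to\frac12(I+\Theta)$ weakly for some $(n_j)$. Such a $T$ is weakly mixing, and $z^{n_j}\to2^{-k}$ weak-$*$ in $L^\infty((\sigma_T^c)^{*k})$. Hence the convolution powers of $\sigma_T^c$ are mutually singular~\cite{Ka,St}.

\subsection{Joinings}
We refer to~\cite{Gl} for joinings. Inside a joining, we use the same letter for a coordinate space and for the $\sigma$-algebra it generates. Recall that if an invariant measure has an ergodic projection, then almost all of its ergodic components have the same projection.

\begin{df}
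A joining of $T,S,R$ \emph{hides} $S$ if $Y$ is independent of $X$ and independent of $Z$, but not independent of $X\vee Z$. Neither $R$ nor the joining is required to be ergodic.
\end{df}

For ergodic joinings of three copies of one system, the absence of this phenomenon is Ryzhikov's hereditary independence~\cite{Ry}.

\subsection{Convolution singularity}
\begin{df}
An automorphism $T$ has the \emph{weak convolution singularity property of order $n$} (WCS($n$)) if $\sigma_T$ dominates no measure
$$(\delta_1+\tau_1)*\dots*(\delta_1+\tau_n)$$
with $\tau_1,\dots,\tau_n$ non-zero and continuous.
\end{df}

The maximal spectral type of a product of $n$ non-trivial weakly mixing systems is of this form, and such a product is never in JP($n-1$).

\begin{uw}\label{r:wcs}
If WCS($n$) fails, then $\tau_1*\dots*\tau_n$ is dominated both by $\sigma_T$ and by $(\sigma_T^c)^{*n}$. So WCS($n$) follows from (A), and also from $\sigma_T\perp(\sigma_T^c)^{*n}$.
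\end{uw}

\subsection{Joining primeness}
\begin{df}
In a joining of $T$ with $S_1\times\dots\times S_k$, the coordinate $i$ is \emph{essential} if $Y_i$ is not independent of $X\vee\bigvee_{j\ne i}Y_j$. It is \emph{visible} if $Y_i$ is not independent of $X$, and \emph{hidden} if it is essential but not visible.

For $T$ ergodic, $\ord T\in\{0,1,\dots,\infty\}$ is the supremum of the number of essential coordinates, over all ergodic joinings of $T$ with finite products of weakly mixing automorphisms. We say that $T$ has the property JP($n$) if $\ord T\le n$.
\end{df}

Inessential coordinates split off as direct factors, one after another, so this is the definition of~\cite{LPR,KP}. If the coordinate $i$ is hidden, then the joining hides $S=S_i$, with $R=\prod_{j\neq i}S_j$.

\section{General results}
\subsection{Visible coordinates}
\begin{pr}\label{p:vis}
Let $\lambda$ be an ergodic joining of $T$ with $S_1\times\dots\times S_n$. Let $f_i\in L^\infty(X)$ and $g_i=E(f_i|Y_i)$ for $1\le i\le n$. Then
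$$\sigma_{g_1}*\dots*\sigma_{g_n}\ll\sigma_T.$$
\end{pr}
\begin{proof}
Put $S=S_1\times\dots\times S_n$ and $g=g_1\otimes\dots\otimes g_n$, so that $\sigma_g=\sigma_{g_1}*\dots*\sigma_{g_n}$. For $F\in L^2(Y_1\times\dots\times Y_n)$ let
$$\Lambda_M(F)=\frac1{M^n}\sum_{0\le m_1,\dots,m_n<M}\Big\langle F\circ(S_1^{m_1}\times\dots\times S_n^{m_n}),\ \prod_{i=1}^nf_i\circ T^{m_i}\Big\rangle_{L^2(\lambda)}.$$
These functionals have norm at most $\prod_i\|f_i\|_\infty$. If $F=u_1\otimes\dots\otimes u_n$ with bounded $u_i$, the ergodic theorem for $\lambda$ gives
$$\Lambda_M(F)=\int\prod_{i=1}^n\Big(\frac1M\sum_{m<M}(u_i\bar f_i)\circ(T\times S)^m\Big)d\lambda\longrightarrow\prod_{i=1}^n\langle u_i,g_i\rangle.$$
By density, $\Lambda_M(F)\to\langle F,g\rangle$ for every $F$.

Let $B\subset\T$ be a Borel set with $\sigma_T(B)=0$, and let $F$ be the image of $g$ under the spectral projection of $U_S$ associated with $B$. Each $S_1^{m_1}\times\dots\times S_n^{m_n}$ commutes with $S$. So in every scalar product defining $\Lambda_M(F)$, the spectral measure of the first function is carried by $B$, while that of the second is dominated by $\sigma_T$. All these products therefore vanish, and $\sigma_g(B)=\langle F,g\rangle=0$.
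\end{proof}

\begin{wn}\label{c:vis}
If $T$ has the property WCS($n$), then every ergodic joining of $T$ with a product of weakly mixing automorphisms has at most $n-1$ visible coordinates.
\end{wn}
\begin{proof}
Suppose that $1,\dots,n$ are visible, and discard the other coordinates. Choose bounded $f_i$ of mean $1$ with $g_i=E(f_i|Y_i)$ non-constant. Then $\sigma_{g_i}=\delta_1+\tau_i$ with $\tau_i$ non-zero and continuous, and Proposition~\ref{p:vis} contradicts WCS($n$).
\end{proof}

\subsection{Hidden coordinates}
A single hidden coordinate can be reproduced indefinitely. Relative products are used in a similar way for pairwise independent joinings in~\cite{Ki,Ry}.

\begin{lm}\label{l:chain}
Let $T$ be ergodic, let $S$ be weakly mixing, and suppose that some joining of $T,S,R$ hides $S$. If $R$ (respectively $T$) is weakly mixing, then for every odd (respectively even) $N$ there is an ergodic joining of $T$ with $S^{\times N}\times R$ (respectively $S^{\times N}\times T$) in which all $N$ copies of $S$ are essential. In both cases $\ord T=\infty$.
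\end{lm}
\begin{proof}
Disintegrate the joining over $Y$. The conditional measures $\lambda_y$ on $X\times Z$ have marginals $\mu$ and $\rho$, satisfy $(T\times R)_*\lambda_y=\lambda_{Sy}$, and are not almost all equal. Let $P_y\colon L^2(X)\to L^2(Z)$ be the conditional expectation defined by $\lambda_y$. There is a real bounded $g$ on $Y$, of mean zero, such that
$$Q=\int g(y)P_y\,d\nu(y)\ne0.$$

Choose $y_1,\dots,y_N$ independently with law $\nu$. Given these, let $v_0,\dots,v_N$ be the Markov chain which lies alternately in $X$ and in $Z$, starting in $X$, and in which $v_{i-1}$ and $v_i$ are coupled by $\lambda_{y_i}$. The resulting law is invariant under the product transformation. The conditional law of $v_N$ is $\mu$ or $\rho$, according to parity, so $y_1,\dots,y_N,v_N$ are independent. Thus the law of $(v_0;y_1,\dots,y_N,v_N)$ is a joining of $T$ with the product in the statement.

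Given $v_N$ and the $y_i$, the expectation of $f(v_0)$ is $(\cdots P_{y_3}P_{y_2}^*P_{y_1}f)(v_N)$. Hence
$$E\big(f(v_0)g(y_1)\cdots g(y_N)\overline{h(v_N)}\big)=\langle Q_Nf,h\rangle,$$
where $Q_N=\cdots QQ^*Q$ has $N$ factors. As $Q_N^*Q_N=(Q^*Q)^N\neq0$, this integral is non-zero for some bounded $f,h$. The two joined systems are ergodic, so the integral is also non-zero for some ergodic component which is a joining of them. Since $g$ has mean zero, every copy of $S$ is essential in that component.
\end{proof}

The next lemma compares two spectral representations of one correlation function, as in the first step of Host's theorem~\cite{Ho}.

\begin{lm}\label{l:host}
Suppose that a joining $\lambda$ of $T,S,R$ hides $S$. Then there are $g\in L^2_0(Y)$, a compact set $K\subset\T$ with $\sigma_g(K)>0$, and probability measures $\eta_t$, $t\in K$, such that
$$\eta_t\ll\sigma_T,\qquad\eta_t*\delta_t\ll\sigma_R,$$
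and the maps $t\mapsto\eta_t$ and $t\mapsto\eta_t*\delta_t$ are norm continuous on $K$.
\end{lm}
\begin{proof}
Choose bounded $f,g,h$ on $X,Y,Z$, with $g$ of mean zero, such that
$$c(a,b)=\int (f\circ T^a)(g\circ S^b)\,\bar h\,d\lambda$$
does not vanish at $(0,0)$. Since $X$ and $Y$ are independent, $c(a,b)$ is the scalar product of $U_T^af\otimes U_S^bg$ with a fixed vector of $L^2(\mu\otimes\nu)$. So for some $p\in L^2(\sigma_f\otimes\sigma_g)$,
$$c(a,b)=\iint s^at^b\,p(s,t)\,d\sigma_f(s)\,d\sigma_g(t).$$
By invariance, $c(a,b)=\int f\,(g\circ S^{b-a})(\bar h\circ R^{-a})\,d\lambda$. The spectral measure of $\bar h$ for $U_R^{-1}$ is $\sigma_h$, and $Z$ and $Y$ are independent. So for some $q\in L^2(\sigma_h\otimes\sigma_g)$,
$$c(a,b)=\iint(r/t)^at^b\,q(r,t)\,d\sigma_h(r)\,d\sigma_g(t).$$
A complex measure on $\T^2$ is determined by its Fourier coefficients. Disintegrating over $t$, we obtain
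$$\big(p(\cdot,t)\sigma_f\big)*\delta_t=q(\cdot,t)\sigma_h\quad\text{for $\sigma_g$-almost every }t.$$
These measures are non-zero on a set of positive measure, because $c(0,0)\ne0$. On that set let $\eta_t$ be $|p(\cdot,t)|\sigma_f$, normalized. The two maps are measurable with values in the separable spaces $L^1(\sigma_f)$ and $L^1(\sigma_h)$, and Lusin's theorem provides $K$.
\end{proof}

\subsection{Translates of measures}
\begin{lm}\label{l:trans}
Let $\sigma,\sigma'$ be measures on $\T$ with $\sigma*\delta_t\not\perp\sigma'$ for uncountably many $t$. Then $A(\sigma)$ is uncountable and, for every $m$, $\sigma$ dominates a convolution of $m$ non-zero continuous measures.
\end{lm}
\begin{proof}
For each such $t$ choose a probability measure $\eta_t\ll\sigma$ with $\eta_t*\delta_t\ll\sigma'$. The triples $(t,\eta_t,\eta_t*\delta_t)$ form an uncountable subset of the separable space $\T\times L^1(\sigma)\times L^1(\sigma')$. So one of them, with index $s$, is a limit of others, with indices $s_j\neq s$. Put $\theta_0=\eta_s$ and $u_j=s_j/s$. Then $u_j\to1$, $u_j\ne1$, and
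$$\|\theta_0*\delta_{u_j}-\theta_0\|\le\|\eta_s-\eta_{s_j}\|+\|\eta_{s_j}*\delta_{s_j}-\eta_s*\delta_s\|\to0.$$
The class of measures $\theta$ with $\|\theta*\delta_{u_j}-\theta\|\to0$ is closed under translations and finite minima. We can therefore choose inductively $t_k=e^{i\alpha_k}$ among the $u_j$, with $0<|\alpha_k|<|\alpha_{k-1}|/3$ (where $\alpha_0=1$), so that
$$\theta_k=\theta_{k-1}\wedge(\theta_{k-1}*\delta_{1/t_k})\quad\text{satisfies}\quad\|\theta_k-\theta_{k-1}\|\le2^{-k-1}.$$
The $\theta_k$ decrease to a measure $\theta$ of mass at least $1/2$. Both $\theta_k$ and $\theta_k*\delta_{t_k}$ are at most $\theta_{k-1}$. Hence
\begin{equation}\label{e:cantor}
\theta*\delta_t\le\theta_0\quad\text{for }t=\prod_kt_k^{\vep_k},\quad\vep_k\in\{0,1\},
\end{equation}
first for finite products and then, by weak limits, for all of them. These products are pairwise distinct. They lie in $A(\sigma)$, since $\theta\le\theta_0\ll\sigma$.

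Split $\N$ into infinite sets $N_1,\dots,N_m$, and let $\tau_i$ be the law of $\prod_{k\in N_i}t_k^{\vep_k}$ for independent fair $\vep_k$. Each $\tau_i$ is continuous, and $(\theta*\tau_1)*\tau_2*\dots*\tau_m\le\theta_0$ by~\eqref{e:cantor}.
\end{proof}

Host, M\'ela and Parreau~\cite{HMP} showed that sets of non-singular translations of a singular measure have Dirichlet-type properties. We give a direct proof of the form of this phenomenon that we need.

\begin{lm}\label{l:dir}
Let $\tau$ be a probability measure on a compact set $K\subset\T$. Let $\eta_t$, $t\in K$, be probability measures singular to Lebesgue measure, with $t\mapsto\eta_t$ and $t\mapsto\eta_t*\delta_t$ norm continuous. Then $t^{m_j}v\to v$ in $L^2(\tau)$ for some $v\ne0$ and some integers $m_j$ with $|m_j|\to\infty$.
\end{lm}
\begin{proof}
Let $\kappa_\vep$ be the uniform density on the arc of length $\vep$ centred at $1$, and put
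$$a_n(t)=\int z^n\sqrt{\eta_t*\kappa_\vep}\,(z)\,dz,\qquad b_n(t)=t^na_n(t).$$
Thus $b_n(t)$ is the corresponding coefficient for $\eta_t*\delta_t$. In $L^2(\tau)$ we have $\sum_n\|a_n\|^2=1$. As $\vep\to0$, the unit vectors $\sqrt{\eta_t*\kappa_\vep}$ of $L^2(dz)$ tend to $0$ almost everywhere by singularity, hence in $L^1(dz)$. Therefore $\|a_n\|\to0$ for each fixed $n$.

For $k\ge1$ take a finite Borel partition of $K$ such that both given maps oscillate by at most $8^{-k}$ on each atom. Let $E_k$ be the associated conditional expectation, and let
$$D(v)=\sum_{k\ge1}2^k\|v-E_kv\|^2.$$
Since each $E_k$ has finite rank, $\mathcal K=\{v:\|v\|\le1,\ D(v)\le1\}$ is compact in $L^2(\tau)$. Parseval's identity and $|\sqrt x-\sqrt{x'}|^2\le|x-x'|$ give
$$\sum_n|a_n(t)-a_n(t')|^2\le\|\eta_t-\eta_{t'}\|.$$
So $\sum_n\|a_n-E_ka_n\|^2\le8^{-k}$, and likewise for $b_n$. Hence $\sum_n(D(a_n)+D(b_n))\le2/3$ for every $\vep$.

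Given $N$, take $\vep$ so small that $\sum_{|n|>N}\|a_n\|^2>2/3$. Then $D(a_n)+D(b_n)<\|a_n\|^2$ for some $|n|>N$. We thus obtain unit vectors $v_j$ and integers $n_j$, with $|n_j|\to\infty$, such that $v_j$ and $t^{n_j}v_j$ lie in $\mathcal K$. Pass to a subsequence along which both converge and $m_j=n_{j+1}-n_j$ satisfies $|m_j|\to\infty$. If $v=\lim v_j$, then $t^{n_j}v$ converges, and so $t^{m_j}v\to v$.
\end{proof}

\section{From WCS($n$) to JP($n-1$)}
\begin{tw}\label{t:main}
Let $n\ge2$ and let $T$ be an ergodic automorphism with the property WCS($n$). Assume that $A(\sigma_T)$ is countable, or that $T$ is in JP($m$) for some $m$. Then $T$ is in JP($n-1$).
\end{tw}
\begin{proof}
Otherwise some ergodic joining of $T$ with a product of weakly mixing automorphisms has at least $n$ essential coordinates. By Corollary~\ref{c:vis} one of them is hidden. So we have a joining of $T,S,R$ which hides $S$, with $S$ and $R$ weakly mixing. Lemma~\ref{l:chain} gives $\ord T=\infty$. In Lemma~\ref{l:host} the measure $\sigma_g$ is continuous, so $K$ is uncountable, and $\sigma_T*\delta_t\not\perp\sigma_R$ for $t\in K$. By Lemma~\ref{l:trans}, $A(\sigma_T)$ is uncountable. Thus both alternatives in the assumption fail.
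\end{proof}

\begin{wn}\label{c:AB}
Let $T$ be ergodic and $n\ge2$. Each of the conditions (A) and (B) follows from CS($n$) and implies JP($n-1$). Moreover, if $T$ has the property CS($m$) for some $m$, however large, and $\sigma_T\perp(\sigma_T^c)^{*n}$, then $T$ is in JP($n-1$).
\end{wn}
\begin{proof}
By Lemma~\ref{l:trans} with $\sigma=\sigma'=\sigma_T$, the set $A(\sigma_T)$ is countable under (A), and also under any CS($m$). Now use Remark~\ref{r:wcs} and Theorem~\ref{t:main}.
\end{proof}

For mildly mixing coordinates no assumption on translates is needed.

\begin{tw}\label{t:mild}
Let $T$ be ergodic with $\sigma_T\perp(\sigma_T^c)^{*n}$ for some $n\ge2$. In any ergodic joining of $T$ with a product of weakly mixing automorphisms, at most $n-1$ essential coordinates are mildly mixing.
\end{tw}
\begin{proof}
We first check that $\sigma_T$ is singular to Lebesgue measure. Suppose that its absolutely continuous part $\alpha$ is non-zero. Then $T$ is aperiodic, so $\sigma_T$ has full support by Rokhlin's lemma. So does $\sigma_T^c$: this is clear if $T$ has finitely many eigenvalues, and otherwise the type of $\sigma_T^c$ is invariant under the dense group of eigenvalues. Take a probability measure $\tau\ll\sigma_T^c$ carried by a small arc around $1$. Then $\alpha*\tau^{*(n-1)}$ is close to $\alpha$ in norm and is dominated by $(\sigma_T^c)^{*n}$, a contradiction.

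Now let $S$ be a hidden coordinate. By Lemma~\ref{l:host}, we may apply Lemma~\ref{l:dir} to the normalized restriction of $\sigma_g$ to $K$. This yields a non-zero $g'$ in the cyclic space of $g$ with $U_S^{m_j}g'\to g'$, so $S$ is not mildly mixing. Hence the essential mildly mixing coordinates are visible, and we conclude by Remark~\ref{r:wcs} and Corollary~\ref{c:vis}.
\end{proof}

\section{Examples and sharpness}
\subsection{A construction of $\frac12$-weakly mixing automorphisms}
Given a probability space $X_0$, put $X=[0,1]^\N\times X_0^\Z$. For $\phi\in\Aut(X_0)$ let $\tilde\phi=Id\times\phi^{\times\Z}$.

\begin{lm}\label{l:W}
Let $T_0\in\Aut(X_0)$ be rigid, not necessarily ergodic. There is $W\in\Aut(X)$, commuting with every $\tilde\phi$, such that $T=W\tilde T_0$ has the following properties.
\begin{enumerate}
\item[(i)] $T$ and $W$ are $\frac12$-weakly mixing, and $\frac12(I+U_W)$ is a weak limit of powers of $U_T$.
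\item[(ii)] For every unit vector $f_0\in L^2_0(X_0)$ and every $m\ge1$, $\sigma_T$ dominates $\tau*\sigma_{f_0}^{*m}$ for some probability measure $\tau$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\Sigma$ be the shift on $X_0^\Z$, and let $X_k=[0,1]^k\times X_0^\Z$ for $k\geq1$. Let $\mathcal G_k$ be the group of automorphisms of $X_k$ of the form $(b,x)\mapsto(Rb,\Sigma^{\psi(b)}x)$, with $R\in\Aut([0,1]^k)$ and $\psi\colon[0,1]^k\to\Z$ measurable. It acts on $X$, fixing the other coordinates. The closure $\mathcal G$ of $\bigcup_k\mathcal G_k$ is a Polish group whose elements commute with every $\tilde\phi$.

Property (ii) holds for all $W\in\mathcal G$. Indeed, put $f=f_0(x_1)\cdots f_0(x_m)$. Then
$$\langle U_WU_{\tilde T_0}^nf,f\rangle=\langle U_Wf,f\rangle\langle U_{T_0}^nf_0,f_0\rangle^m$$
for $W\in\mathcal G_k$, since only the set $\{\psi=0\}$ contributes to either side. The identity extends to $\mathcal G$ by continuity. Applied to $W^n$, it says that the spectral measure of $f$ for $T$ is $\tau*\sigma_{f_0}^{*m}$, where $\tau$ is its spectral measure for $W$.

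Fix $n_j\to\infty$ with $T_0^{n_j}\to Id$, so that $U_{\tilde T_0}^{n_j}\to I$ strongly. For (i) it suffices to find $W$ such that both $\frac12(I+\Theta)$ and $\frac12(I+U_W)$ are weak limit points of $(U_W^{n_j})$. Each of these two requirements is a countable intersection of open conditions, of the form: for some $j\ge r$, the operator $U_W^{n_j}$ is within $1/r$ of the target on finitely many given pairs $f,g\in\bigcup_kL^2(X_k)$. By Baire's theorem, it remains to show that these conditions are dense.

Let $W_0\in\mathcal G_k$, with $k$ as large as we wish, and let $h=n_j$ be large. Identify the $(k+1)$-st copy of $[0,1]$ with $\{0,\dots,h-1\}\times\{0,1\}\times[0,1]$; the last factor will not move. For $M\in\mathcal G_k$ define $W\in\mathcal G_{k+1}$ by
$$W(w,i,e)=\begin{cases}(W_0w,\,i+1,\,e),&i<h-1,\\(M^eW_0^{1-h}w,\,0,\,e),&i=h-1,\end{cases}\qquad w\in X_k.$$
For $f,g\in L^2(X_k)$ we have $|\langle(U_W-U_{W_0})f,g\rangle|\le2\|f\|\|g\|/h$, so $W$ is close to $W_0$. Moreover
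$$W^h(w,i,e)=(W_0^iM^eW_0^{-i}w,\,i,\,e).$$
For $M=W_0$ this gives $\langle U_W^hf,g\rangle=\frac12\langle(I+U_{W_0})f,g\rangle$, which is close to $\frac12\langle(I+U_W)f,g\rangle$. Alternatively, let $M$ be a high power of $R\times\Sigma$ with $R$ mixing. As $R\times\Sigma$ is mixing on $X_k$, the number $\langle U_W^hf,g\rangle$ is then as close as we wish to $\frac12\langle(I+\Theta)f,g\rangle$.
\end{proof}

\subsection{(B) implies no CS($m$)}
\begin{tw}\label{t:strict}
There is a weakly mixing $T$ with $\sigma_T\perp(\sigma_T^c)^{*2}$ and $A(\sigma_T)=\{1\}$, hence in JP($1$), which has the property CS($m$) for no $m$.
\end{tw}
\begin{proof}
Let $T_0$ be the Gaussian automorphism of a continuous symmetric measure $\gamma$ carried by the union of a Kronecker set and its conjugate. It is rigid and weakly mixing, and has simple spectrum~\cite[Chapter~14]{CFS}. By~\cite[Proposition~3.11]{KP}, this simplicity implies
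\begin{equation}\label{e:gamma}
\gamma^{*k}\perp\gamma^{*l}*\delta_t\qquad(k,l\ge1,\ t\ne1).
\end{equation}
Take $W$ and $T$ from Lemma~\ref{l:W}. By (i), $T$ is weakly mixing and $\sigma_T\perp(\sigma_T^c)^{*2}$. By (ii), every CS($m$) fails.

Suppose that $t\in A(\sigma_T)$ and $t\neq1$. Then $t\in A(\sigma_T^c)$, so there is a bounded operator $L\ne0$ on $L^2_0(X)$ with $U_TL=tLU_T$. Pass to the limit in $U_T^nL=t^nLU_T^n$, along a sequence for which $U_T^n\to\frac12(I+U_W)$ and $t^n$ tends to some $c$. We get
$$(I+U_W)L=L\,c(I+U_W).$$
On $L^2_0(X)$ the normal operators $I+U_W$ and $c(I+U_W)$ have continuous spectral measures, carried by the circles $|z-1|=1$ and $|z-c|=1$. If $c\ne1$, these measures are mutually singular, and the Fuglede--Putnam theorem gives $L=0$. Hence $c=1$ and $L$ commutes with $U_W$. It follows that $U_{\tilde T_0}L=tLU_{\tilde T_0}$, so $t\in A(\sigma_{\tilde T_0})$. But $\sigma_{\tilde T_0}$ is equivalent to $\delta_1+\sum_{k\ge1}\gamma^{*k}/k!$, and this contradicts~\eqref{e:gamma}.
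\end{proof}

\subsection{Singularity of convolution powers implies no JP($m$)}
An \emph{equivariant family} for $(T,S)$ is a measurable map $y\mapsto\phi_y\in\Aut(X)$ with $T\phi_y=\phi_{Sy}T$ almost everywhere. If it is not essentially constant, then the law of $(x,y,\phi_yx)$ under $\mu\otimes\nu$ is a joining of $T,S,T$ which hides $S$.

Such families are proposed by Kousek~\cite[Section~2.3]{Ko} as a way to produce weakly mixing factors of self-joinings; see also the constructions of Lema\'nczyk and Parreau~\cite{LP}. The non-singular system used below goes back to the idea of Furstenberg and Weiss~\cite{FW}. What we need in addition is control of the convolution powers.

\begin{tw}\label{t:nonmild}
Let $S$ be weakly mixing but not mildly mixing. There is a $\frac12$-weakly mixing $T$ which has, for every $N$, an ergodic joining with $S^{\times N}\times T$ in which all $N$ copies of $S$ are essential.
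\end{tw}
\begin{proof}
By Lemma~\ref{l:chain} it suffices to find a $\frac12$-weakly mixing $T$ with a non-constant equivariant family for $(T,S)$. Such families lift from factors of $S$, so we may assume that $S$ is rigid and non-trivial.

Let $G$ be the closure of the powers of $S$ in $\Aut(Y)$, and let $d$ be a complete invariant metric on this abelian Polish group. Choose $n_k\to\infty$ with $d(S^{n_k},Id)\le2^{-k}/k$. Let $m_0$ be the law of the convergent product $\prod_kS^{j_kn_k}$, where the $j_k$ are independent and uniform in $\{1,\dots,k\}$. Let $S$ act on $G$ by translation, and put $m=\sum_{l\in\Z}2^{-|l|}S^l_*m_0$. This measure is quasi-invariant, and $\|S^{n_k}_*m-m\|\le6/k$. Hence the orthogonal operator
$$(Ov)(\gamma)=v(S^{-1}\gamma)\sqrt{\tfrac{dS_*m}{dm}(\gamma)}$$
on the real space $L^2(G,m)$ satisfies $O^{n_k}\to I$, as one sees on bounded continuous functions.

Fix a non-constant $e\colon Y\to\{\pm1\}$. Let $F(\gamma,y)$ be a jointly measurable version of the continuous map $G\ni\gamma\mapsto e\circ\gamma^{-1}\in L^2(Y)$. Then $F(S\gamma,Sy)=F(\gamma,y)$ almost everywhere. So the operators $D_y$ of multiplication by $F(\cdot,y)$ are orthogonal and satisfy $OD_y=D_{Sy}O$. They are not almost all equal, because $e\circ\gamma^{-1}$ is never constant.

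The Gaussian construction is a continuous injective homomorphism from the orthogonal group of $L^2(G,m)$ into $\Aut(X_0)$, where $X_0$ is the associated Gaussian space. It sends $O$ to a rigid $T_0$, and $(D_y)$ to a non-constant equivariant family $(\phi_y)$ for $(T_0,S)$. Take $T=W\tilde T_0$ from Lemma~\ref{l:W}. Since $W$ commutes with every $\tilde\phi_y$, the family $(\tilde\phi_y)$ is equivariant for $(T,S)$.
\end{proof}

Thus no weakly mixing automorphism can be added to the mildly mixing ones in Theorem~\ref{t:mild}. We now show that simplicity of the spectrum of $T$ does not help either. The use of auxiliary actions of virtually abelian groups follows Ageev~\cite{Ag}.

\begin{tw}\label{t:rank}
There is a $\frac12$-weakly mixing automorphism of rank one which belongs to no class JP($m$).
\end{tw}
\begin{proof}
Let $X,Y$ be non-atomic. Consider triples $(T,S,\phi)$ with $\phi$ an equivariant family for $(T,S)$. Regard $\phi$ as the automorphism $(x,y)\mapsto(\phi_yx,y)$, which commutes with $T\times S$. The triples then form a closed subset of $\Aut(X)\times\Aut(Y)\times\Aut(X\times Y)$. Call a triple \emph{elementary} if $\phi_y$ takes finitely many values and these commute with each other. Let $\mathcal P$ be the closure of the set of elementary triples.

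The triples with $\phi$ non-constant form an open subset of $\mathcal P$. It is non-empty: let $T$ exchange the first two coordinates of $(\Z/2\Z)^2\times[0,1]$, let $S$ exchange two halves $Y_1,Y_2$ of $Y$, and for $y\in Y_i$ let $\phi_y$ add $1$ to the $i$-th coordinate. By Baire's theorem and Lemma~\ref{l:chain}, it suffices to show that each of the three properties treated below is residual in $\mathcal P$.

We shall perturb triples as follows. A neighbourhood of $(T,S,\phi)$ is specified by approximate values of
$$\mu(A\cap TA'),\qquad\nu(B\cap SB'),\qquad\int_B\mu(A\cap\phi_yA')\,d\nu(y),$$
where $A,A'$ and $B,B'$ run over finite partitions of $X$ and $Y$. Let $(T',S',\phi')$ be a triple on spaces $X',Y'$ with measure-preserving maps $p\colon X'\to X$ and $q\colon Y'\to Y$. Suppose that
\begin{equation}\label{e:close}
pT'=Tp,\qquad qS'=Sq,\qquad p\phi'_{y'}=\phi_{qy'}p
\end{equation}
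outside subsets of small measure of $X'$, $Y'$ and $X'\times Y'$. Transport this triple by isomorphisms sending each $p^{-1}A$ to $A$ and each $q^{-1}B$ to $B$. The result lies in the given neighbourhood. The partitions may be taken as fine as we wish.

\emph{Step 1: $T$ has rank one.} This is a $G_\delta$ condition: after a slight shrinking of its base, a Rokhlin tower for $T$ is a tower, with almost the same levels, for any nearby automorphism. To prove density, take an elementary triple, with distinct values $\psi_1,\dots,\psi_N$ on sets $Y_1,\dots,Y_N$ of positive measure. There is a permutation $\pi$ with $SY_i=Y_{\pi(i)}$ and $T\psi_iT^{-1}=\psi_{\pi(i)}$. So $T$ and the $\psi_i$ define an action of the amenable group $\Gamma=\Z^N\rtimes_\pi\Z$. Conversely, every action of $\Gamma$ on $X$ defines an elementary triple with the same $S$ and $Y_i$, which depends continuously on the action.

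Let $d$ be the order of $\pi$. Let the normal subgroup $\Z^N\times d\Z\cong\Z^{N+1}$ act freely on $\T$ by rotations, and induce this action to $\Gamma$. The induced action is free and ergodic. In it, $T$ is a tower of constant height $d$ over an irrational rotation. So $T$ is ergodic with discrete spectrum, hence rigid and of rank one~\cite{dJ}. Now the conjugates of a free ergodic action of a countable amenable group are dense in the space of all its actions (\cite{FoW}, see also~\cite[Section~13]{Ke}). Therefore the elementary triples with $T$ rigid and of rank one are dense in $\mathcal P$.

\emph{Step 2: $T$ is $\frac12$-weakly mixing.} It suffices to prove density of the open condition that, for some $h$, the numbers $\mu(A\cap T^hA')$ are close to $\frac12\mu(A\cap A')+\frac12\mu(A)\mu(A')$ on a given finite partition. Start from an elementary triple with $T$ rigid, and take a large $h$ with $T^h$ close to $Id$. Put $Y'=Y$, $S'=S$ and
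$$X'=X\times X\times\Z/h\Z\times\{0,1\},\qquad\phi'_y=\phi_y\times\phi_y\times Id\times Id,$$
and let $p$ be the first projection. Let $T'(x_1,x_2,j,e)$ be $(Tx_1,Tx_2,j+1,e)$, except that the first two entries are exchanged when $j=h-1$ and $e=1$. This triple is elementary, and~\eqref{e:close} holds outside a set of measure at most $1/h$. The map $T'^h$ applies $T^h$ to $x_1$ and $x_2$, and exchanges them exactly when $e=1$. So $p^{-1}A\cap T'^hp^{-1}A'$ has measure $\frac12\mu(A\cap T^hA')+\frac12\mu(A)\mu(A')$, as required.

\emph{Step 3: $S$ is weakly mixing.} It suffices to prove density of the open condition that, for some $h$, the numbers $\nu(B\cap S^hB')$ are close to $\nu(B)\nu(B')$ on a given finite partition. Start from an elementary triple, take a large $M$, and put $h=M^2$. Let $Y'=Y\times Y\times\Z/h\Z$, with $q$ the first projection. Let $u$ add $1$ to the last coordinate, exchanging the first two when the last one passes from $h-1$ to $0$. Then $u$ commutes with $S\times S\times Id$, $u^h$ is the exchange, and $u^{2h}=Id$. Put $S'=(S\times S\times Id)\circ u$. The sets $q^{-1}B$ and $S'^hq^{-1}B'$ are independent.

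For $a\in\Z/2h\Z$ put $\phi^a_{y'}=\phi_{q(u^{-a}y')}$. Then
\begin{equation}\label{e:a}
T\phi^a_{y'}=\phi^{a+1}_{S'y'}T.
\end{equation}
Let $X'=X^{\Z/2M\Z}\times\{0,\dots,M-1\}$ and $p(x,j)=x_0$. Define
$$\phi'_{y'}(x,j)=\big((\phi^{\,j+Ml}_{y'}x_l)_l,\ j\big),\qquad
T'(x,j)=\begin{cases}((Tx_l)_l,\ j+1),&j<M-1,\\((Tx_{l-1})_l,\ 0),&j=M-1.\end{cases}$$
In both cases $T'$ moves the entry labelled $a=j+Ml$ to the place labelled $a+1$, so~\eqref{e:a} gives $T'\phi'_{y'}=\phi'_{S'y'}T'$. The new triple is elementary, since each $\phi'_{y'}$ acts entry by entry through values of $\phi$. For $0\le j<M$ we have $q(u^{-j}y')=qy'$ unless the last coordinate of $y'$ is less than $M$. Hence each equality in~\eqref{e:close} holds outside a set of measure at most $1/M$, which completes the proof.
\end{proof}

\section{JP($m$)$\times$JP($n$)$\subset$JP($m+n$)}
\begin{tw}\label{t:add}
Let $T$ be weakly mixing and let $T'$ be ergodic. Every ergodic joining of $T$ and $T'$, regarded as a system, has order at most $\ord T+\ord T'$. Moreover
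$$\ord(T\times T')=\ord T+\ord T'.$$
\end{tw}
\begin{proof}
For the upper bound we may assume that both orders are finite. Consider an ergodic joining of the system $X\vee X'$ with a product of weakly mixing $S_i$. All but at most $\ord T+\ord T'$ coordinates are inessential both in the induced joining with $T$ and in that with $T'$. For such an $i$, the factor $Y_i$ is independent of $X$ and of $Z=X'\vee\bigvee_{j\neq i}Y_j$. Since $T$ is weakly mixing and of finite order, Lemma~\ref{l:chain} shows that $Y_i$ is independent of $X\vee Z$. (The system on $Z$ need not be weakly mixing, and the lemma does not require it.) So $i$ is inessential.

For the lower bound, let $\lambda$ and $\lambda'$ be ergodic joinings of $T$ and of $T'$ with products of weakly mixing automorphisms. The measures $\lambda$, $\lambda'$, $\mu\otimes\mu'$ and the product measure on all the remaining coordinates are ergodic projections of $\lambda\otimes\lambda'$. Some ergodic component has the same four projections. In it, every coordinate essential for $\lambda$ or for $\lambda'$ is still essential.
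\end{proof}

A non-trivial weakly mixing $T$ has $\ord T\ge1$, by the diagonal joining. Hence:

\begin{wn}
If $T$ is non-trivial, weakly mixing and in JP($1$), then for every $n\ge2$ the power $T^{\times n}$ is in JP($n$) but not in JP($n-1$).
\end{wn}

\begin{uw}
In~\cite[Corollary~5.2]{KP} all symmetric tensor powers of the operator of multiplication by $z$ on $L^2(\sigma_T^c)$ are assumed to have simple spectrum. We now see that the symmetric square suffices, since its simplicity implies CS(2)~\cite[Theorem~3.7]{KP}. The corollary also applies to the automorphism of Theorem~\ref{t:strict}. We do not know whether the order is additive for ergodic products in which neither factor is weakly mixing.
\end{uw}

\section{WCS($n$) property and disjointness from ID systems}
A stationary process is ID if, for every $k$, its law is that of a sum of $k$ independent identically distributed processes. We use the following representation (\cite{Ma}, see~\cite{Ro}). The system generated by an ergodic stationary ID process is a factor of $G\times P$, where $G$ is an ergodic Gaussian automorphism and $P$ is the Poisson suspension of a $\sigma$-finite measure-preserving system with no invariant set of finite positive measure. Either factor may be trivial. We write $P_c$ for the suspension with the intensity multiplied by $c>0$. The systems $G$ and $P_c$ are weakly mixing. Put $\exp\tau=\delta_1+\sum_{n\ge1}\tau^{*n}/n!$.

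\begin{tw}\label{t:id}
If an ergodic automorphism $T$ is not disjoint from the system generated by some ergodic stationary ID process, then $\sigma_T$ dominates $\exp\tau$ for some non-zero continuous symmetric measure $\tau$.
\end{tw}
\begin{proof}
Lifting a non-product joining and taking an ergodic component, we get an ergodic non-product joining $\lambda$ of $T$ with $S=G\times P$. Choose a real bounded $f$ of mean zero with $g=E(f|Y)\ne0$. The measure $\tau=\sigma_g$ is non-zero, continuous and symmetric.

Fix $n$, and let $S_1,\dots,S_n$ be copies of $G\times P_{1/n}$. Then $S$ is a factor of $S_1\times\dots\times S_n$: add the Gaussian processes and divide by $\sqrt n$, and superpose the Poisson processes. We need two properties of this extension.

First, it is relatively weakly mixing, that is, its relatively independent square is ergodic. For the Gaussian part, an orthogonal change of the $n$ coordinates identifies that square with $G^{\times(2n-1)}$. For the Poisson part, the extension gives the points independent uniform colours in $\{1,\dots,n\}$. The square gives each point two such colours, so it is a factor of $P_{1/n^2}^{\times n^2}$. Consequently the relatively independent extension of $\lambda$ to a joining of $T$ with $S_1\times\dots\times S_n$ is ergodic~\cite[Chapter~9]{Gl}.

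Second, $E(\cdot|Y_i)\colon L^2(Y)\to L^2(Y_i)$ is injective. Indeed, it maps the $d$-th Wiener--Poisson chaos into the $d$-th chaos, acting there as $n^{-d/2}$ times an isometry. An injective intertwining operator preserves the types of spectral measures. So the spectral measure of $g_i=E(f|Y_i)=E(g|Y_i)$ is equivalent to $\tau$.

Proposition~\ref{p:vis} now gives $\tau^{*n}\ll\sigma_T$, and $\tau$ does not depend on $n$.
\end{proof}

\begin{wn}\label{c:id}
For a measure $\sigma$ on $\T$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every ergodic $T$ with $\sigma_T\ll\sigma$ is disjoint from all systems generated by ergodic stationary ID processes.
\item[(ii)] There is no non-zero continuous symmetric $\tau$ with $\exp\tau\ll\sigma$.
\end{enumerate}
In particular, an ergodic automorphism with the property WCS($n$) for some $n$ is disjoint from all these systems.
\end{wn}
\begin{proof}
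Theorem~\ref{t:id} shows that (ii) implies (i). If (ii) fails, consider the Gaussian process with spectral measure $\tau$. It is ergodic and ID, its maximal spectral type is $\exp\tau$, and it is not disjoint from itself. Finally, $\exp\tau$ dominates $(\delta_1+\tau)^{*n}$ for every $n$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Ag} O.~N.~Ageev, \emph{The homogeneous spectrum problem in ergodic theory}, Invent. Math. 160 (2005), 417--446.
\bibitem{CFS} I.~P.~Cornfeld, S.~V.~Fomin, Ya.~G.~Sinai, \emph{Ergodic Theory}, Springer, 1982.
\bibitem{FoW} M.~Foreman, B.~Weiss, \emph{An anti-classification theorem for ergodic measure preserving transformations}, J. Eur. Math. Soc. 6 (2004), 277--292.
\bibitem{Fu} H.~Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory 1 (1967), 1--49.
\bibitem{FW} H.~Furstenberg, B.~Weiss, \emph{The finite multipliers of infinite ergodic transformations}, Lecture Notes in Math. 668, Springer, 1978, 127--132.
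\bibitem{Gl} E.~Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.
\bibitem{Ho} B.~Host, \emph{Mixing of all orders and pairwise independent joinings of systems with singular spectrum}, Israel J. Math. 76 (1991), 289--298.
\bibitem{HMP} B.~Host, J.-F.~M\'ela, F.~Parreau, \emph{Non singular transformations and spectral analysis of measures}, Bull. Soc. Math. France 119 (1991), 33--90.
\bibitem{dJ} A.~del Junco, \emph{Transformations with discrete spectrum are stacking transformations}, Canad. J. Math. 28 (1976), 836--839.
\bibitem{JL} A.~del Junco, M.~Lema\'nczyk, \emph{Generic spectral properties of measure-preserving maps and applications}, Proc. Amer. Math. Soc. 115 (1992), 725--736.
\bibitem{Ka} A.~Katok, \emph{Combinatorial Constructions in Ergodic Theory and Dynamics}, Amer. Math. Soc., 2003.
\bibitem{Ke} A.~S.~Kechris, \emph{Global Aspects of Ergodic Group Actions}, Amer. Math. Soc., 2010.
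\bibitem{Ki} J.~L.~King, \emph{Ergodic properties where order 4 implies infinite order}, Israel J. Math. 80 (1992), 65--86.
\bibitem{Ko} I.~Kousek, \emph{Disjointness in ergodic theory and lack of common factors}, arXiv:2612.48550.
\bibitem{KP} J.~Ku\l{}aga-Przymus, F.~Parreau, \emph{Disjointness properties for Cartesian products of weakly mixing systems}, Colloq. Math. 128 (2012), 153--177. Statements are numbered as in arXiv:1112.5545.
\bibitem{LP} M.~Lema\'nczyk, F.~Parreau, \emph{Rokhlin extensions and lifting disjointness}, Ergodic Theory Dynam. Systems 23 (2003), 1525--1550.
\bibitem{LPR} M.~Lema\'nczyk, F.~Parreau, E.~Roy, \emph{Joining primeness and disjointness from infinitely divisible systems}, Proc. Amer. Math. Soc. 139 (2011), 185--199.
\bibitem{Ma} G.~Maruyama, \emph{Infinitely divisible processes}, Theory Probab. Appl. 15 (1970), 1--22.
\bibitem{Ro} E.~Roy, \emph{Ergodic properties of Poissonian ID processes}, Ann. Probab. 35 (2007), 551--576.
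\bibitem{Ry} V.~V.~Ryzhikov, \emph{Markov intertwining operators, joinings, and asymptotic properties of dynamical systems}, arXiv:2103.07435.
\bibitem{St} A.~M.~Stepin, \emph{Spectral properties of generic dynamical systems}, Math. USSR-Izv. 29 (1987), 159--192.
\end{thebibliography}}

\end{document}
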